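# The Lorentzian EPRL-FK self-energy diverges linearly and the vertex renormalization is finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infrared behavior of the "self-energy" and "vertex renormalization" diagrams of the Lorentzian EPRL-FK spin foam model. With the standard face weight, we prove that the self-energy is asymptotic to a positive constant times the spin cutoff, for every Immirzi parameter and every nonzero boundary intertwiner. We give the constant explicitly. It comes entirely from configurations in which the six internal spins are the distances between four collinear points. We also prove that the vertex renormalization converges absolutely. The previous analytic estimates placed the self-energy between $\log\Lambda$ and $\Lambda^9$. The evidence for linear growth and for convergence was numerical.

## 1 Introduction

Spin foam models assign transition amplitudes to the states of loop quantum gravity by summing over labelings of a 2-complex. In the Lorentzian EPRL-FK model [1, 2], EPRL for short, each vertex amplitude is finite [3, 4]. The sums over the spins of a bubble are unbounded, however, and their growth with a cutoff $\Lambda$ is the first input of any renormalization scheme.

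For the Euclidean model the basic diagrams were estimated in [5, 6], and [6] found that degenerate configurations dominate the self-energy. For the Lorentzian self-energy, Riello [7] obtained $\log\Lambda$ from the non-degenerate sector and suggested that the degenerate sector could be larger. Donà [8] estimated the upper bounds $\Lambda^9$ for the self-energy and $\Lambda^{25/2}$ for the vertex renormalization. Those estimates use numerically inferred scalings of the booster functions, discard oscillations, and assume that uniform scaling of the spins dominates.

Numerical work then indicated that the self-energy grows linearly [9, 10, 11], most recently with internal spins up to 48 [12]. Monte Carlo summation suggested that the vertex renormalization converges [11]. To our knowledge, neither statement has been derived.

In this work we prove both. Sections 2 and 3 define the amplitudes and state the theorems. Section 4 lists the estimates we need, which are proved in the appendices. Section 5 bounds the self-energy and shows that only nearly collinear spins matter. Section 6 computes their contribution, and Section 7 treats the vertex renormalization.

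The mechanism is simple. Collinear configurations form a three-parameter family, and on it the vertex amplitude scales as $j^{-4}$. Three sums, six face weights and two vertices give $\Lambda^{3+6-8}=\Lambda$.

## 2 The EPRL vertex amplitude

Let $G=SL(2,\mathbb C)$, $h_r=\mathrm{diag}(e^{r/2},e^{-r/2})$ and $d_j=2j+1$. Every $g\in G$ can be written $g=uh_ru'$ with $u,u'\in SU(2)$ and rapidity $r=r(g)\ge0$. As in [8, 13], we use $dg=(4\pi)^{-1}\sinh^2r\,dr\,du\,du'$. We also use the coordinates

$$g=\begin{pmatrix}1&P\\0&1\end{pmatrix}\begin{pmatrix}1&0\\Q&1\end{pmatrix}h_{r+i\theta},\qquad dg=\frac{d^2P\,d^2Q\,dr\,d\theta}{64\pi^4},\tag{1}$$

where $r\in\mathbb R$ and $0\le\theta<4\pi$. The constant follows by comparing the two measures at the identity.

Put $\kappa=1-i\gamma$, with $\gamma$ the real Immirzi parameter. The principal series representation $(\gamma j,j)$ acts on $H_j=L^2(\mathbb C)$ by

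$$(gF)(z)=(bz+d)^{2j}\,|bz+d|^{-2\kappa j-2}\,F\Big(\frac{az+c}{bz+d}\Big),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.\tag{2}$$

We identify the spin $j$ representation $V_j$ with the subspace having orthonormal basis

$$|j,p-j\rangle=e_p(z)=\sqrt{\tfrac{d_j}{\pi}\tbinom{2j}{p}}\;z^p(1+|z|^2)^{-\kappa j-1},\qquad 0\le p\le 2j,\tag{3}$$

and write $Y^\dagger$ for the orthogonal projection onto it. The representation is self-dual [14]. There is an antiunitary map $\mathcal J$ that commutes with $G$ and sends $e_p$ to $e_{2j-p}$ up to a phase. It defines the invariant bilinear form $(F,F')=\langle\mathcal JF,F'\rangle$.

The boundary graph of a vertex has five nodes $0,\dots,4$. The link $0a$ has spin $k_a$, and the link $ab$ has spin $j_{ab}$ for $a,b\geq1$. Node $0$ carries an intertwiner $t$, and node $a$ an intertwiner $i_a$. Up to a conventional phase, the vertex amplitude is

$$A(j,i;t)=\int_{G^4}\prod_a dg_a\;\big\langle t,\ \mathrm{Contr}\,[\,g_1i_1\otimes\cdots\otimes g_4i_4\,]\big\rangle,\tag{4}$$

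where Contr applies the bilinear form on the six links $ab$. The integral converges absolutely [3, 4]. All intertwiners have unit norm, and $\sum_i$ runs over orthonormal bases. At node $a$ such a basis has at most $2k_a+1$ elements.

## 3 The diagrams

We give each internal face the weight $d_j^\mu$ and keep the standard edge weight, as in [11]. The physical choice is $\mu=1$, where the amplitudes are those of [8] up to constant boundary factors.

**Bubble diagram.** Two oppositely oriented vertices share four edges and six internal faces:

$$W^{\mu}_{\rm bubble}(\Lambda;t)=\sum_{j_{ab}\le\Lambda}\ \prod_{a<b}d_{j_{ab}}^{\mu}\ \sum_i|A(j,i;t)|^2 .\tag{5}$$

The amplitude between two different boundary intertwiners follows by polarization.

**Theorem 1.** *Fix $\gamma$, the spins $k_a$ and the intertwiner $t$. For $\mu>5/6$,*

$$W^\mu_{\rm bubble}(\Lambda;t)=\big(\Sigma_\mu(t)+o(1)\big)\,\Lambda^{6\mu-5},\qquad 0<\Sigma_\mu(t)<\infty,$$

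*with $\Sigma_\mu(t)$ given by (20). The amplitude has a finite limit if and only if $\mu<5/6$.*

**Ball diagram.** This is the 2-complex of the 1–5 Pachner move, with five vertices and ten internal faces. Each vertex has the form (4), with $k_a$ and $t$ fixed by the boundary. Each internal face passes through three vertices.

**Theorem 2.** *For every $\gamma$, all boundary data and $\mu<5/4$, the sum over the internal spins of the ball diagram converges absolutely.*

It helps to view $j_{ab}$ as the distance between two of four points, namely those whose labels differ from $a$ and $b$. Node $a$ then carries the triangle opposite to point $a$. Its triangle inequalities hold up to an additive $k_a$.

For a triple of spins, let $L$ and $s$ be the largest and smallest of the three dimensions. Define the *deficit* $n$ and the weight $\chi$ by

$$n=1+\max\{0,\ j+j'+j''-2\max(j,j',j'')\},\qquad \chi=L^{-1}n^{-1/2}.\tag{6}$$

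A subscript $a$ refers to the triangle at node $a$.

Constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on $\gamma$, $\mu$ and the boundary data. They never depend on the internal spins.

## 4 Uniform estimates of the building blocks

Throughout, $R\ge1$. The first two lemmas control a single link.

**Lemma 1.** *For $r\ge0$,*
$$|\langle j,m|h_r|j,m\rangle|\lesssim(1+r)e^{-r}\exp\big[-c\,(j-|m|)\min(r^2,1)\big].$$

**Lemma 2.** *Let $\mathrm{off}(g)$ be the sum of the moduli of the off-diagonal entries of $g$. For $r(g)\le R$,*
$$|\langle e_p,ge_{p'}\rangle|\le C_{p,p'}\exp\big[-c\,e^{-CR}j\,\mathrm{off}(g)^2\big].$$
*In particular, for coherent states along unit vectors $\xi,\xi'\in\mathbb R^3$ and $r(g),r(g')\le R$,*
$$\big|\big(g|j,\xi\rangle,\,g'|j,\xi'\rangle\big)\big|\lesssim\exp\big[-c\,e^{-CR}j\,|g\xi+g'\xi'|^2\big],$$
*where $G$ acts on $\mathbb C^3$ by complex rotations.*

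The next two control group integrals.

**Lemma 3.** *Let $F$ be a function on $G$, supported in $r\le R$, with values in $V_j\otimes V_{j'}$ or in $V_j\otimes V_{j'}\otimes V_{j''}$. Then*
$$\Big\|\int gF(g)\,dg\Big\|^2\lesssim R^3\,\max_l\big[(L/d_l)^{3/2}\chi\big]\int\|F\|^2dg .$$
*Here $l$ runs over the total spins of the first two factors that occur in $F$, and $L,\chi$ refer to the triple $(j,j',l)$.*

**Lemma 4.** *For $u\in H_j$,*
$$\int_{r(g)\le R}\|Y^\dagger g^{-1}u\|^2dg\lesssim R^3\,d_j^{-1}\|u\|^2 .$$

The last two concern intertwiners.

**Lemma 5.** *Let $n_a$ exceed a sufficiently large constant, and choose unit vectors with $\sum_b j_{ab}\xi_{ab}=0$. The $SU(2)$ averages of the $2k_a+1$ vectors*
$$\chi_a^{-1/2}\,|k_a,m\rangle\otimes\bigotimes_b|j_{ab},\xi_{ab}\rangle$$
*form a basis of the intertwiners at node $a$. Its Gram matrix lies between $c$ and $C$.*

**Lemma 6.** *Every nonzero four-valent intertwiner satisfies $\int_G\langle t,gt\rangle\,dg>0$.*

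Lemma 1 is a version, uniform in the spin, of the decay used in [3, 4]. Lemma 5 is a uniform version of the norm estimate for coherent intertwiners [15]. The operator in Lemma 6 appears in [7, 16], and the Euclidean analog of that lemma is the injectivity of the EPRL map [17].

## 5 Bubble diagram – upper bound on the self-energy

Assume $\mu>5/6$ and write $d_{ab}=d_{j_{ab}}$. We divide the spin sum into *boxes*, in which each $d_{ab}$ and each $n_a$ stays in a dyadic interval. The same letters denote their sizes in the box. Put

$$J=\max d_{ab},\qquad \alpha=\frac{\min d_{ab}}{J},\qquad N=\max n_a,\qquad \beta=\frac{\min n_a}{N}.$$

We also write $A=\sum_{\mathbf R}A_{\mathbf R}$, where $A_{\mathbf R}$ is the integral (4) over $R_a-1\le r(g_a)<R_a$, with positive integers $R_a$. Let $R=\max R_a$. Let $Z_{\mathbf R}$ be the sum (5) over one box, with $A_{\mathbf R}$ in place of $A$. We will prove three bounds:

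$$Z_{\mathbf R}\lesssim J^{6\mu-5}\,e^{-R}\alpha^{c},\tag{7}$$
$$Z_{\mathbf R}\lesssim J^{6\mu-5}\,\alpha^{-C}\beta^{1/2},\tag{8}$$
$$Z_{\mathbf R}\lesssim J^{6\mu-5}\,\big(e^{R}/(\alpha\beta)\big)^{C}N^{-1/2}.\tag{9}$$

### 5.1 Summing over one face

The bounds (7) and (8) come from approximate orthogonality in one face spin.

**Proposition 1.** *Fix the five internal spins other than $j_{12}$. Within a box,*

$$\sum_{j_{12}}\sum_i|A_{\mathbf R}|^2\lesssim e^{-R}\,\frac{J^3\,\chi_1\chi_2\chi_3\chi_4}{(d_{12}d_{34})^{7/2}}.\tag{10}$$

*Proof.* Expand the four boundary links in the magnetic basis. This reduces the problem to a bounded number of terms, each the contraction along a tetrahedron of four tensors

$$\Theta_a=\int f_a(g)\,gv_a\,dg\ \in\ \bigotimes_{b}H_{j_{ab}}.$$

The function $f_a$ is a matrix element of spin $k_a$, restricted to its rapidity shell. By Lemma 1, $\|f_a\|_\infty\lesssim R_ae^{-R_a}$ and $\|f_a\|_2\lesssim R_a$.

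The vector $v_a$ is a component of $i_a$, so $\|v_a\|\le1$. The total spin of any two of its factors is within $k_a$ of the third spin. By Schur's lemma, $v_a$ has norm at most $d_{ab}^{-1/2}$ as a map from $V_{j_{ab}}$ to the other two factors.

Apply Lemma 3 with the two smallest spins as the first two factors. Then $d_l\asymp L_a$, and

$$\|\Theta_a\|^2\lesssim R_a^5\chi_a .$$

By symmetry assume $R_1\ge R_2$ and $R_3\ge R_4$. Write $j=j_{12}$, and indicate dependence on it by a superscript. Contraction with the tensors $\Theta_1^j$ defines a single operator

$$\widehat\Theta_1:\bigoplus_jH_j\to H_{j_{13}}\otimes H_{j_{14}},\qquad (u_j)\mapsto\int dg\,f_1(g)\;g\sum_jv_1^j\big(Y^\dagger g^{-1}u_j\big).$$

Two terms of the inner sum are orthogonal if their spins differ by more than $2k_1$. Lemma 3 followed by Lemma 4 therefore gives

$$\|\widehat\Theta_1\|_{\rm op}^2\lesssim R_1^8e^{-2R_1}\,(J/d_{12})^{3/2}\chi_1\,d_{12}^{-2}.$$

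Let $\Phi^j$ be the contraction of $\Theta^j_1$ and $\Theta^j_2$ along link 12. For any coefficients $c_j$,

$$\Big\|\sum_jc_j\Phi^j\Big\|^2\le\|\widehat\Theta_1\|^2_{\rm op}\,\max_j\|\Theta^j_2\|^2\sum_j|c_j|^2 .$$

Let $\Phi'$ be the contraction of $\Theta_3$ and $\Theta_4$ along link 34. It does not depend on $j$, so by duality

$$\sum_j|(\Phi^j,\Phi')|^2\le\|\widehat\Theta_1\|_{\rm op}^2\,\max_j\|\Theta_2^j\|^2\,\|\Phi'\|^2.$$

The same argument with a single term bounds $\|\Phi'\|$. Multiplying the bounds and using $R^Ce^{-2(R_1+R_3)}\lesssim e^{-R}$ gives (10). ∎

We now count the remaining spins, which form triangles 3 and 4. Fix $j_{34}$. In triangle $a\in\{3,4\}$, the shorter of the other two sides has size $\asymp s_aL_a/d_{34}$. Once it is chosen, the last side has $O(n_a)$ possible values. Hence

$$Z_{\mathbf R}\lesssim e^{-R}\prod d_{ab}^\mu\;\frac{J^3}{(d_{12}d_{34})^{7/2}\,d_{34}}\;\frac{s_3s_4}{L_1L_2}\sqrt{\frac{n_3n_4}{n_1n_2}}.\tag{11}$$

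This holds for every labeling of the nodes. Choosing $n_1\ge n_2\ge n_3\ge n_4$ gives (8).

For (7), take the geometric mean of (11) and its version with the pairs $12$ and $34$ exchanged:

$$Z_{\mathbf R}\lesssim e^{-R}\prod d_{ab}^\mu\;\frac{J^3}{(d_{12}d_{34})^4}\prod_a\sqrt{\frac{s_a}{L_a}}.\tag{12}$$

In every triangle the two largest dimensions are comparable. Up to constant factors, this leaves two patterns for the six dimensions, with $s\le u\le J$.

- *Three points form a cluster.* The sizes are $(J,J,J,u,u,s)$. Choose the opposite links 12 and 34 to have sizes $J$ and $u$. Then (12) is
$$e^{-R}J^{6\mu-5}(u/J)^{3\mu-5/2}(s/u)^{\mu+1}.$$
- *The points form two pairs.* The sizes are $(J,J,J,J,u,s)$. Choose both links of size $J$. Then (12) is
$$e^{-R}J^{6\mu-5}(us/J^2)^{\mu+1}.$$

Since $3\mu>5/2$, both cases give (7).

### 5.2 Large deficits

If some $n_a$ is below the constant of Lemma 5, then $\beta^{-1}\gtrsim N$ and (9) follows from (7). Otherwise we use the coherent bases of that lemma, at the cost of a factor $\prod_a\chi_a^{-1/2}$.

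Put $X_{ab}=g_a\xi_{ab}\in\mathbb C^3$. For $\lambda\ge1$, let $\Omega_\lambda$ be the set where all $r(g_a)\le R$ and

$$|X_{ab}+X_{ba}|\le\eta:=\lambda J^{-1/2}\quad\text{for all }a<b.$$

In this subsection, $\preceq$ means inequality up to a factor $C(\lambda e^R/(\alpha\beta))^C$, and $\approx$ means that it holds both ways. By Heron's formula, the sine of every angle of the four triangles is $\approx\omega:=\sqrt{N/J}$. We claim that

$$\mathrm{Vol}\,\Omega_\lambda\preceq J^{-6}N^{-3}\sum_\pm\frac1{N^{-1/2}+|y_0\pm1|},\tag{13}$$

where $y_0$ is a real function of the spins defined below. We may assume that $\eta$ is smaller than a fixed high power of $\alpha\beta e^{-R}$. Otherwise $J\preceq1$ and the claim is trivial. Translating by $g_1^{-1}$ costs only powers of $e^R$, so we set $g_1=1$.

*Node 2.* The condition on link 12 determines $g_2$ to accuracy $\preceq\eta$, apart from a rotation about $\xi_{12}$ by a complex angle $w$. By (1), the volume element is $\preceq\eta^4\,d^2w$.

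*Nodes 3 and 4.* Fix $g_2$. Two admissible values of $g_3$ differ by an element that moves both $\xi_{31}$ and $\xi_{32}$ by $\preceq\eta$. Such an element is within $\preceq\eta$ of a rotation about $\xi_{31}$ by a complex angle $\preceq\eta/\omega$, modulo $2\pi$. The admissible volume is therefore $\preceq\eta^6\omega^{-2}\approx J^{-2}N^{-1}$. The same holds for $g_4$.

*The constraint on $w$.* Complex unit vectors satisfy
$$X\cdot X'=\pm\big(1-\tfrac12(X\mp X')^2\big).$$
If $|X\mp X'|\preceq\omega$, moving both vectors by $\preceq\eta$ on the complex sphere thus changes their product by $\preceq\eta\omega$. Apply this to $X_{31}$ and $X_{32}$. An admissible $g_3$ can exist only if

$$|\xi_{13}\cdot X_{23}(w)-\xi_{31}\cdot\xi_{32}|\preceq\eta\omega ,$$

where $X_{23}(w)$ is computed with the exact rotation.

Measure $w$ from a position in which triangles 1 and 2 are coplanar. The first product is then $b_0+b_1\cos w$, where $b_0,b_1$ are real and independent of $j_{34}$, and $|b_1|\approx\omega^2$. The second product is $(j_{34}^2-j_{13}^2-j_{23}^2)/(2j_{13}j_{23})$. Therefore

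$$|\cos w-y_0|\preceq N^{-1/2},\qquad y_0=\frac{\xi_{31}\cdot\xi_{32}-b_0}{b_1}.$$

As a function of $j_{34}$, $y_0$ is monotone with steps $\approx1/N$.

In the variable $y=\cos w$ we have $d^2w=d^2y/|1-y^2|$. The admissible $w$ therefore have area $\preceq N^{-1}\sum_\pm(N^{-1/2}+|y_0\pm1|)^{-1}$. Multiplying the volumes proves (13).

By Lemma 2, the integrand outside $\Omega_\lambda$ is $\lesssim\exp(-c\alpha e^{-CR}\lambda^2)$. Summing over integer $\lambda$ removes the powers of $\lambda$. Since $\prod_a\chi_a^{-1/2}\approx J^2N$, we obtain

$$|A_{\mathbf R}|\preceq J^{-4}N^{-2}\sum_\pm\frac1{N^{-1/2}+|y_0\pm1|},\qquad \sum_{j_{34}}|A_{\mathbf R}|^2\preceq J^{-8}N^{-5/2}.$$

The other five spins take $O(J^3N^2)$ values. This proves (9).

### 5.3 The full sum

Take a weighted geometric mean of (7), (8) and (9), with a small weight on (8) and a much smaller one on (9). For some $\varepsilon>0$ this gives $Z_{\mathbf R}\lesssim J^{6\mu-5}(e^{-R}\alpha/N)^\varepsilon$. Sum over $\mathbf R$ using the triangle inequality in $\ell^2$. The contribution $Z$ of a box to (5) then satisfies

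$$Z\lesssim J^{6\mu-5}(\alpha/N)^\varepsilon .\tag{14}$$

There are $O\big((1+\log(N/\alpha))^{10}\big)$ boxes with given $J,\alpha,N$. We conclude that $W^\mu_{\rm bubble}\lesssim\Lambda^{6\mu-5}$. Moreover, up to an arbitrarily small multiple of $\Lambda^{6\mu-5}$, the sum can be restricted to spins comparable to $\Lambda$ with bounded deficits.

For $\mu<5/6$, choose $\mu'>5/6$ and use $\prod d_{ab}\ge J$. The boxes with a given $J$ contribute $\lesssim J^{6\mu'-5-(\mu'-\mu)}$. The exponent is negative when $\mu'$ is close to $5/6$, so the amplitude converges.

## 6 Bubble diagram – leading divergence of the self-energy

### 6.1 Collinear spins

In the remaining region, every limit point of $j/\Lambda$ is a four-point metric space with all triples collinear. By a theorem of Menger [18], such a space is either collinear, or a quadrilateral with consecutive sides $a,b,a,b$ and both diagonals $a+b$.

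The second case contains $O(\Lambda^2)$ spin configurations. Each has $|A|\lesssim\Lambda^{-4}$ by (10). Their total is $O(\Lambda^{6\mu-6})$, which is negligible.

Four points can be ordered on a line in 12 ways, up to reflection. After relabeling the nodes, each ordering corresponds to bounded values of

$$\begin{aligned}\delta_1&=j_{12}+j_{13}-j_{14},&\qquad\delta_2&=j_{23}+j_{24}-j_{12},\\ \delta_3&=j_{13}+j_{23}-j_{34},&\delta_4&=j_{24}+j_{34}-j_{14}.\end{aligned}$$

These obey $\delta_1+\delta_2=\delta_3+\delta_4$, and admissibility requires each $\delta_a+k_a$ to be a nonnegative integer. The three gaps

$$(j_{13},j_{23},j_{24})=\Lambda\,(x_1,x_2,x_3)$$

are free elements of $\frac12\mathbb N$. Put $x_4=x_1+x_2$, $x_5=x_2+x_3$ and $x_6=x_1+x_2+x_3$.

We orient link $ab$ from $a$ to $b$ for $a<b$, except that link 14 runs from 4 to 1. Nodes 1 and 2 then split one large spin into two, while nodes 3 and 4 merge two into one.

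### 6.2 The vertex amplitude in the collinear limit

The limit is an integral over boosts along a common axis, with rapidities $r=(r_1,\dots,r_4)$ and $r_1=0$. The boundary data enter through

$$E_m(r)=\int_Gdg\ \Big\langle t,\ \bigotimes_a g\,h_{r_a}|k_a,m_a\rangle\Big\rangle .\tag{15}$$

This function is bounded and continuous, by Lemma 1 and Hölder's inequality. It vanishes unless $\sum_am_a=0$.

Define $\vartheta\in(0,\pi/2)$ by $\sin^2\vartheta=x_1x_3/(x_4x_5)$, and let $O$ be the $2\times2$ rotation by $\vartheta$. Put

$$\begin{gathered}S=\mathrm{diag}(e^{r_1},e^{r_2}),\qquad S'=\mathrm{diag}(e^{r_3},e^{r_4}),\\ \mathsf L=S'OS^{-1},\qquad \mathsf M=2\mathsf L\,(\kappa+\bar\kappa\,\mathsf L^T\mathsf L)^{-1}.\end{gathered}\tag{16}$$

The matrix $\mathsf M$ is obtained from $\mathsf L$ by replacing each singular value $e^\sigma$ with $(\cosh\sigma+i\gamma\sinh\sigma)^{-1}$, so $\|\mathsf M\|\le1$. No entry of $O$ vanishes, so $\|\mathsf L\|+\|\mathsf L^{-1}\|$ grows exponentially in $|r|$. Hence $\det\mathsf M$ decays exponentially, and we can define

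$$U_{\nu,m}(\vartheta)=\int_{\mathbb R^3}dr_2\,dr_3\,dr_4\;E_m(r)\,e^{-i\gamma\sum_am_ar_a}\,\det\mathsf M\ \,\mathrm{Sym}^\nu\big(S'^{\,i\gamma}\,\mathsf M\,S^{-i\gamma}\big).\tag{17}$$

This matrix acts on $\mathrm{Sym}^\nu\mathbb C^2$, with orthonormal basis $|\nu_1\nu_2\rangle$, $\nu_1+\nu_2=\nu$.

**Proposition 2.** *Fix the $\delta_a$. Put $\nu_a=\delta_a-m_a$ for $a=1,2$, and $\nu_a=\delta_a+m_a$ for $a=3,4$. For large $\Lambda$, node $a$ has an orthonormal basis of intertwiners labeled by the $m_a$ with $\nu_a\ge0$, such that*

$$\Lambda^4|A|\ \longrightarrow\ \frac{4}{[16\pi(1+\gamma^2)]^3}\,\frac{|\langle\nu_3\nu_4|U_{\nu,m}(\vartheta)|\nu_1\nu_2\rangle|}{(x_4x_5)^{3/2}\,x_6}.\tag{18}$$

*The convergence is uniform for $(x_1,x_2,x_3)$ in compact subsets of $(0,\infty)^3$. The limit is zero if $\sum_am_a\ne0$.*

*Proof.* It suffices to treat sequences along which $x$ converges. By (10), $|A_{\mathbf R}|\lesssim e^{-R/2}\Lambda^{-4}$. We may therefore restrict (4) to $r(g_a)<R_0$, let $\Lambda\to\infty$, and then let $R_0\to\infty$.

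Change variables so that $g_1=1$ and the group element of node 0 is integrated. The boundary links then give a continuous, compactly supported function of $g_2,g_3,g_4$. At $g_a=h_{r_a}$ it tends boundedly to (15) as $R_0\to\infty$.

*Links.* We use the oscillator limit of large spins [19]. On a link of spin $j$ with $j/\Lambda\to x$, rescale unitarily to $\zeta=\sqrt j\,z$. By (3), $e_p$ converges in $L^2$ to

$$\psi_p(\zeta)=\sqrt{\frac{2^{p+1}}{\pi\,p!}}\;\zeta^pe^{-\kappa|\zeta|^2}.$$

Replace $P,Q$ in (1) by $P/\sqrt\Lambda$, $Q/\sqrt\Lambda$. By (2), the product of the two unipotent factors converges strongly to the Weyl operator

$$(\mathcal W_xF)(\zeta)=e^{2i\sqrt x\,\mathrm{Im}(\bar\kappa P\zeta)}F(\zeta+\sqrt x\,Q).$$

The boost $h_r$ acts exactly as $e^{-i\gamma jr}D_r$, where $D_rF(\zeta)=e^rF(e^r\zeta)$. For every unit vector $\psi$, Fourier inversion in $P$ gives the weak identity

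$$\int d^2P\,d^2Q\ \mathcal W_x|\psi\rangle\langle\psi|\mathcal W_x^\dagger=\frac{\pi^2}{x^2(1+\gamma^2)}\,\mathbb 1 .\tag{19}$$

*Intertwiners.* Consider a node that splits $l$ into $j$ and $j'$. Its unit intertwiners are the $SU(2)$ averages of $\sqrt{d_l}\,|w\rangle\langle e_0|$, where $w\in V_k\otimes V_j\otimes V_{j'}$ is a unit lowest weight vector of spin $l$. The average is absorbed by the integral over $g_a$ in (4), before the change of variables.

The weight $-l$ subspace has the fixed basis $|k,m\rangle\otimes e_p\otimes e_{p'}$, with $p+p'=\delta-m$. Rotate $(\zeta,\zeta')$ to the coordinates

$$\zeta_{\rm cm}=\frac{\sqrt x\,\zeta+\sqrt{x'}\,\zeta'}{\sqrt{x+x'}},\qquad y=\frac{\sqrt{x'}\,\zeta-\sqrt x\,\zeta'}{\sqrt{x+x'}} .$$

The lowering operator, divided by $\sqrt{2l}$, converges to the annihilation operator of $\zeta_{\rm cm}$. This limit maps onto the next weight space, so the kernels converge too. We can thus choose an orthonormal basis of vectors $w$ converging to

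$$|k,m\rangle\otimes\psi_0(\zeta_{\rm cm})\,\psi_{\delta-m}(y).$$

Merging nodes are treated by taking adjoints, which reverses the sign of $m$.

*Group integrals.* Apply Lemma 2 to the three links at node 1. The region where some $\mathrm{off}(g_a)$ is not small contributes exponentially little. Elsewhere the integrand is dominated by a Gaussian in the rescaled $P_a,Q_a$. We may therefore take the limit under the integral.

Each node vector has total weight zero, so each $\theta$ integral gives $4\pi$. Next, $\mathcal W_x\otimes\mathcal W_{x'}$ acts as $\mathcal W_{x+x'}$ on $\zeta_{\rm cm}$ and trivially on $y$. By (1) and (19), an integrated splitting node becomes the map

$$F\ \longmapsto\ \frac{dr_a\;e^{-i\gamma\delta_ar_a}}{16\pi(1+\gamma^2)\,l^2}\;F(\zeta_{\rm cm})\;(D_{r_a}\psi_{\nu_a})(y_a).$$

An integrated merging node becomes the adjoint of such a map.

The fixed node 1 carries $|\psi_0\rangle\langle\psi_0|$ on the total center of mass, and this has trace one. The relative coordinates are two sets of Jacobi coordinates for three masses $x_1,x_2,x_3$, so $(y_3,y_4)^T=O\,(y_1,y_2)^T$. The four factors $\sqrt{d_l}$ and the three integrated nodes give the prefactor in (18).

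It remains to compute the overlap of $D_{r_3}\psi_{\nu_3}(y_3)\,D_{r_4}\psi_{\nu_4}(y_4)$ with $D_{r_1}\psi_{\nu_1}(y_1)\,D_{r_2}\psi_{\nu_2}(y_2)$. We use

$$\sum_p\frac{v^p}{\sqrt{p!}}\,\psi_p=\sqrt{2/\pi}\;e^{\sqrt2\,v\zeta-\kappa|\zeta|^2}.$$

For $v,v'\in\mathbb C^2$, the generating function of the overlaps is then

$$\frac{4\det\mathsf L}{\pi^2}\int_{\mathbb C^2}d^4y\;e^{-y^\dagger(\kappa+\bar\kappa\mathsf L^T\mathsf L)y+\sqrt2\,v^Ty+\sqrt2\,v'^\dagger\mathsf L\bar y}=\det\mathsf M\;e^{\,v'^\dagger\mathsf Mv}.$$

So the overlaps are the entries of $\det\mathsf M\,\mathrm{Sym}^\nu\mathsf M$. Writing $\delta_a=\nu_a\pm m_a$ in the phases gives (17). ∎

The sum over the three gaps is now a Riemann sum of mesh $1/(2\Lambda)$, and (14) controls the tails. Hence $\Lambda^{5-6\mu}W^\mu_{\rm bubble}$ converges to

$$\boxed{\ \Sigma_\mu(t)=\frac{2^{6\mu+7}}{[16\pi(1+\gamma^2)]^6}\sum_{12\text{ orderings}}\ \int_{\substack{x_1,x_2,x_3>0\\x_6\le1}}d^3x\;\frac{(x_1\cdots x_6)^\mu}{x_4^3\,x_5^3\,x_6^2}\ \sum_{\nu\ge0}\sum_m\mathrm{Tr}\,U_{\nu,m}^\dagger U_{\nu,m}\ }\tag{20}$$

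Each ordering relabels the boundary links in (15). The expression is finite by the upper bound of Section 5.

### 6.3 The coefficient does not vanish

Since (20) is a sum of squares, it is enough to find one nonzero $U_{\nu,m}$. By Lemma 6, some $E_m(0)$ is nonzero. Fix this $m$ and any $\vartheta\in(0,\pi/2)$. Let $v_0=(1,i)/\sqrt2$, which is an eigenvector of $O$, and put

$$\varphi(r)=\langle Ov_0,\ S'^{\,i\gamma}\mathsf MS^{-i\gamma}v_0\rangle .$$

Then

$$\langle(Ov_0)^{\otimes\nu},U_{\nu,m}v_0^{\otimes\nu}\rangle=\int d^3r\;E_m(r)\,e^{-i\gamma\sum_a m_ar_a}\det\mathsf M\;\varphi(r)^\nu .\tag{21}$$

We evaluate this for large $\nu$ by Laplace's method.

*Near $r=0$.* Let $\mathsf X=O^T(\log S')O-\log S$. It is real symmetric, and it vanishes only at $r=0$ because $\sin2\vartheta\ne0$ and $r_1=0$. To first order, $\mathsf M=O\,(1-i\gamma\mathsf X)$. The factors $S'^{\,i\gamma}$ and $S^{-i\gamma}$ cancel this linear term. Thus $\varphi=1-q(r)$ up to cubic terms, with $q$ a complex quadratic form. Also, up to cubic terms,

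$$|\varphi|^2\le\|\mathsf MS^{-i\gamma}v_0\|^2=1-\tfrac12(1+\gamma^2)\,\mathrm{Tr}\,\mathsf X^2 .$$

Hence $\mathrm{Re}\,q$ is positive definite.

*Away from $r=0$.* Suppose $|\varphi|\to1$ along a sequence with $|r|\ge\epsilon$. The matrix $\mathsf L$ is orthogonal only at $r=0$, and it leaves every compact subset of $GL(2,\mathbb R)$ as $|r|\to\infty$. So the smaller singular value of $\mathsf M$ stays bounded away from 1.

It follows that $S^{-i\gamma}v_0$ and $S'^{-i\gamma}Ov_0$ approach right and left singular vectors of $\mathsf L$, up to phases. Their components have equal modulus, and the singular vectors are real. The latter therefore approach the diagonals of $\mathbb R^2$.

Up to sign changes of rows and columns, any limit of $\mathsf L/\|\mathsf L\|$ is then a nonzero real matrix $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$. But (16) implies

$$\sin^2\vartheta\;\mathsf L_{11}\mathsf L_{22}+\cos^2\vartheta\;\mathsf L_{12}\mathsf L_{21}=0,$$

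which forces $a=b=0$. This contradiction shows that $\sup_{|r|\ge\epsilon}|\varphi|<1$.

Consequently (21) is asymptotic to $\nu^{-3/2}E_m(0)\int e^{-q}\,d^3r$, which is nonzero. Since $U_{\nu,m}$ is continuous in $\vartheta$, we have $\Sigma_\mu(t)>0$.

At $\mu=5/6$, Proposition 2 applied to this single term gives $W^\mu_{\rm bubble}\gtrsim\log\Lambda$. This completes the proof of Theorem 1. ∎

The proof also covers the convention $\rho=\gamma(j+1)$ used in part of the numerical literature. The estimates are unchanged, (15) is computed in the shifted representations, and (17) acquires the phase $e^{-i\gamma(r_1+r_2-r_3-r_4)}$.

## 7 Ball diagram – vertex renormalization

At fixed face spins, the ball amplitude is a contraction of five vertex tensors along their internal intertwiner indices. By repeated use of Cauchy–Schwarz, its modulus is at most $\prod_v\|A_v\|$, where $\|A_v\|^2=\sum_i|A_v|^2$.

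Share each face weight among its three vertices, and put

$$F_v=\|A_v\|\prod_{f\ni v}d_{j_f}^{\mu/3},$$

where the product runs over the six internal faces at $v$. Each spin is an argument of exactly three of the functions $F_v$. In this situation Finner's generalized Hölder inequality [20] gives $\sum_j\prod_vF_v\le\prod_v\|F_v\|_{\ell^3}$.

Now $\|F_v\|_{\ell^3}\le\|F_v\|_{\ell^2}$, and $\|F_v\|_{\ell^2}^2$ is a bubble amplitude with exponent $2\mu/3$. Therefore

$$|W^\mu_{\rm ball}(\Lambda)|\le\sum_{j_f\le\Lambda}\prod_vF_v\le\prod_{v=1}^5\Big[W^{2\mu/3}_{\rm bubble}(\Lambda;t_v)\Big]^{1/2}.\tag{22}$$

By Theorem 1 the right side is bounded when $2\mu/3<5/6$. This proves Theorem 2. ∎

## 8 Conclusions

For the standard face weight $\mu=1$, the results compare as follows.

| | self-energy | vertex renormalization |
|---|---|---|
| Non-degenerate sector [7] | $\log\Lambda$ | not studied |
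| Upper estimate [8] | $\Lambda^9$ | $\Lambda^{25/2}$ |
| Numerics [9–12] | compatible with $\Lambda$ | apparently finite |
| Proved here | $(\Sigma_1+o(1))\Lambda$, with $\Sigma_1>0$ | absolutely convergent |

The leading divergence does not come from generic directions in spin space. By (14), any closed cone in which the four triangles are non-degenerate contributes only $O(\Lambda^{1-\varepsilon})$. A power counting for general 2-complexes must therefore include the boundaries of the triangle inequalities.

We have not determined the subleading terms of the self-energy, and we do not claim that the threshold $5/4$ in Theorem 2 is optimal. Our estimates also use a node with fixed spins at each vertex. Vertices with ten large spins require a separate analysis.

## Appendix A. Boost matrix elements and intertwiners

**Proof of Lemma 1.** Put $p=j-|m|$. Taking absolute values in (2) and (3) bounds the matrix element by

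$$d_j\binom{2j}{p}\int_0^\infty\frac{x^p\,dx}{(1+2x\cosh r+x^2)^{j+1}}.$$

This expression equals 1 at $r=0$. The substitution $x\to1/x$ exchanges $p$ with $2j-p$, so the part $x>1$ is at most the part $x<1$.

For $x\le1$ we have $1+2x\cosh r+x^2\ge(1+\lambda x)^2$, with $\lambda=2\cosh(r/2)-1$. Rescaling $x$ gives the bound $2\lambda^{-p-1}$. Since $\lambda^{-2}\lesssim e^{-r}$ and $\log\lambda\gtrsim\min(r^2,1)$, this suffices for $p\ge1$.

For $p=0$ and $j>0$, dropping $x^2$ gives $d_j/(2j\cosh r)$. For $j=0$ the integral is $r/\sinh r$. ∎

**Proof of Lemma 2.** Under the measure $|e_p|^2d^2z$, the squared chordal distance $|z|^2/(1+|z|^2)$ from $0$ has the Beta$(p+1,2j+1-p)$ distribution. It exceeds $\tau$ with probability at most $2^p(1-\tau/2)^{2j+1}$.

The element $g$ in (2) transports this measure by a Möbius map with Lipschitz constant at most $e^R$. So $ge_{p'}$ is concentrated near $z=-c/a$, whose chordal distance from $0$ is at least $e^{-R/2}|c|$. Separate the two points by disjoint caps and apply Cauchy–Schwarz. This gives the bound with $|c|$ in place of $\mathrm{off}(g)$.

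Applying $\mathcal J$ to both vectors preserves the modulus of the overlap and moves the concentration points to $\infty$ and $-d/b$. This gives the bound with $|b|$. The geometric mean of the two bounds is the first claim.

The second claim follows by rotating $\xi'$ and $-\xi$ to the axis of $e_0$. Indeed, $g$ moves the unit vector of that axis by at most $Ce^{R/2}\,\mathrm{off}(g)$. ∎

**Proof of Lemma 3.** The squared norm is

$$\iint\langle F(g),\ g^{-1}g'F(g')\rangle\,dg\,dg'.$$

Write $g^{-1}g'=uh_ru'$, with $r\le2R$. The compression $T_r$ of $h_r$ to the lowest spins is diagonal. The integrand is therefore bounded in modulus by

$$\tfrac12\langle F(g),u|T_r|u^{-1}F(g)\rangle+\tfrac12\langle F(g'),u'^{-1}|T_r|u'F(g')\rangle .$$

Apply Lemma 1 to the first two factors, bound the third by 1, and integrate over $g^{-1}g'$. The result is $\lesssim R^3\int\langle F,\mathsf KF\rangle\,dg$. Here $\mathsf K$ is the $SU(2)$ average of $(1+\mathsf p)^{-3/2}$, with $\mathsf p=j-|m|+j'-|m'|$.

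Let $\Pi_l$ project on total spin $l$. By Schur's lemma, $\mathsf K$ acts there as the scalar

$$\mathsf K_l=d_l^{-1}\,\mathrm{Tr}\big[\Pi_l(1+\mathsf p)^{-3/2}\big].$$

Let $\mathsf Q$ project on the states with $1+\mathsf p\le x$ and fixed signs of $m$ and $m'$. These states have $O(x)$ values of $m+m'$, so $\mathrm{Tr}\,\Pi_l\mathsf Q\lesssim x\|\Pi_l\mathsf Q\|^2$. We claim that

$$\|\Pi_l\mathsf Q\|^2\lesssim\frac{xL}{d_l\,n}.$$

For equal signs, $|m+m'|=j+j'-\mathsf p$. Then $\Pi_l\mathsf Q=0$ unless $x\ge n$, and the claim follows.

For opposite signs, $|m+m'|\le|j-j'|+\mathsf p$. The transverse part of the total Casimir $\mathsf C$ is at most

$$2\,[\,j(j+1)-m^2+j'(j'+1)-m'^2\,],$$

which is $\lesssim Lx$ on the range of $\mathsf Q$. Hence $\mathsf Q\,(\mathsf C-(j-j')^2)\,\mathsf Q\lesssim Lx$. On the other hand, $\mathsf C-(j-j')^2\ge l\,n\,\Pi_l$. This proves the claim for $l>0$. For $l=0$ it is trivial, since $n=1$.

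Summing over dyadic $x$, we find

$$\mathsf K_l\lesssim\frac1{d_l}\sum_xx^{-1/2}\min\Big(1,\frac{xL}{d_ln}\Big)\lesssim\frac1{d_l}\sqrt{\frac L{d_ln}}=(L/d_l)^{3/2}\chi .\qquad∎$$

**Proof of Lemma 4.** Realize the representations $\pi_{\rho,j}$, for all $\rho$, on one Hilbert space of functions on $SU(2)$. Then $\|\pi_{\rho,j}(g)\|\le e^{r(g)|\mathrm{Im}\rho|}$. Let $f\in L^2(G)$ be supported in $r\le R$, and let $u,v$ be unit vectors. The function

$$\Psi(\rho)=(j+i\rho)\,\langle u,\pi_{\rho,j}(f)v\rangle$$

is entire, of exponential type at most $R$. The Plancherel formula [21],

$$\|f\|_2^2=c\sum_k\int d\rho\,(k^2+\rho^2)\,\|\pi_{\rho,k}(f)\|^2_{\rm HS},$$

gives $\|\Psi\|_{L^2(\mathbb R)}\lesssim\|f\|_2$.

By the Paley–Wiener theorem, the Fourier transform of $\Psi$ is supported in $[-R,R]$. Cauchy–Schwarz then gives $|\Psi|^2+|\Psi'|^2\lesssim R^3\|f\|_2^2$ on the real line. Evaluate $\Psi$ at $\rho=\gamma j$, or $\Psi'$ at $0$ if $j=0$. By duality in $f$,

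$$\int_{r\le R}|\langle u,gv\rangle|^2dg\lesssim R^3d_j^{-2}.$$

Summing over an orthonormal basis of vectors $v\in V_j$ proves the lemma. ∎

**Proof of Lemma 5.** Drop the label $a$. Write $u=e^{i\vec\phi\cdot\vec\sigma}$, $\phi=|\vec\phi|$ and $c_b=\xi_b\cdot\vec\phi/\phi$. The Gram matrix is

$$\chi^{-1}\int du\;D^{k}(u)\prod_b(\cos\phi+ic_b\sin\phi)^{2j_b}.$$

For admissible spins the integrand is invariant under $u\to-u$, so we restrict to $\phi\le\pi/2$.

Consider the quadratic form $I(\vec\phi)=\sum_bj_b|\xi_b\times\vec\phi|^2$. Its eigenvalue normal to the triangle is $\sum j_b$. In the plane of the triangle its trace is $\sum j_b$. Its determinant there is $4\,\mathrm{Area}^2\sum j_b/\prod j_b$, which is $\asymp Ln$ by Heron's formula. The three eigenvalues are thus comparable to $L,L,n$, and $(\det I)^{-1/2}\asymp\chi$.

The product over $b$ has modulus at most $e^{-cI}$. For small $\phi$,

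$$\arctan(c_b\tan\phi)=c_b\phi+O\big(\phi^3(1-c_b^2)\big).$$

Closure cancels the linear terms of the phase, so the product equals $\exp[-I(1+O(\phi))]$.

Rescale $\vec\phi$ so that $I$ becomes the standard quadratic form. By dominated convergence, the Gram matrix is $c\,\chi^{-1}(\det I)^{-1/2}(\mathbb 1+o(1))$ as $n\to\infty$, uniformly in the spins. The vectors span because the intertwiner space has dimension at most $2k+1$. ∎

## Appendix B. Positivity of the boundary booster

**Proof of Lemma 6.** In homogeneous coordinates $z_a\in\mathbb C^2$, the vector $t$ is the function

$$p_t(z)\prod_a\|z_a\|^{-2\Delta_a},\qquad\Delta_a=\kappa k_a+1,$$

where $p_t$ is a nonzero holomorphic polynomial. It is $SU(2)$-invariant and holomorphic, hence $G$-invariant. The group average of $t$ is therefore $p_t\,\mathcal D$, with

$$\mathcal D(z)=\int_Gdg\prod_a\|z_ag\|^{-2\Delta_a}.$$

The group $G/\{\pm1\}$ acts freely and properly on quadruples of distinct points of $\mathbb{CP}^1$. Integrating first along its orbits expresses $\int\langle t,gt\rangle\,dg$ as the integral of the nonnegative density $|p_t\mathcal D|^2$ over the cross-ratio. Fubini's theorem applies because the absolute values, integrated over the $z_a$, are $\lesssim(r/\sinh r)^4$. It remains to show that $\mathcal D\not\equiv0$.

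This function is the scalar contact integral on hyperbolic space. Its Symanzik representation [22] is

$$\mathcal D=c\,\frac{\Gamma(\frac12\sum_a\Delta_a-1)}{\prod_a\Gamma(\Delta_a)}\int_{\mathbb R_+^4}\prod_a\tau_a^{\Delta_a-1}d\tau_a\ e^{-\sum_{a<b}\tau_a\tau_bs_{ab}},\qquad s_{ab}=|\det(z_a,z_b)|^2 .$$

The prefactor is nonzero. The integral converges absolutely for all positive $s_{ab}$, because the existence of $t$ implies $\mathrm{Re}\,\Delta_a<\sum_{b\ne a}\mathrm{Re}\,\Delta_b$.

The map $\tau\mapsto(\tau_a\tau_b)$ is injective. So the integral is the Laplace transform of a nonzero measure, and hence a nonzero analytic function on $\mathbb R_+^6$. Varying the four norms $\|z_a\|$ and the complex cross-ratio sweeps out an open set of values $s_{ab}$. Therefore $\mathcal D\not\equiv0$. ∎
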